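\documentclass[10pt]{amsart}
\usepackage[margin=1.2in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\numberwithin{equation}{section}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\CC}{\mathbb C}
\newcommand{\cO}{\mathcal O}
\newcommand{\ov}{\overline}
\newcommand{\ud}{\underline d}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\cok}{cok}
\DeclareMathOperator{\Def}{Def}
\DeclareMathOperator{\Lk}{Lk}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\rk}{rank}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Mat}{Mat}
\DeclareMathOperator{\dist}{dist}

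\begin{document}
\title{Flat degenerations of flag varieties via Dynkin lattice configurations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In residue characteristic zero, we determine the convex lattice configurations all of whose multiples have flat linked Grassmannians. They are the rigid configurations whose distance matrix defines a root lattice of type ADE. For these, the linked Grassmannian equals the Mustafin degeneration as a scheme. We obtain the corresponding classification for linked flag schemes of every length. In type A we also prove, in every characteristic, that the degenerations are normal and Cohen--Macaulay with reduced fibers.
\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}
This paper concerns the equations of Mustafin degenerations. Let $R$ be a discrete valuation ring with residue field $\kappa$, and let $\Gamma=\{[L_v]\}_{v\in I}$ be a finite convex configuration of lattice classes in a $d$-dimensional space $V$. The \emph{linked flag scheme} $LF_{\ud}(\Gamma)$ of He and Zhang \cite{HZ} parametrizes flags of index $\ud$, one in each $L_v$, which are compatible with all inclusions of lattices. Flags of length one give the \emph{linked Grassmannian} $LG_r(\Gamma)$. The generic fiber is a flag variety, and its closure is the \emph{Mustafin degeneration} $M_{\ud}(\Gamma)$ of \cite{Hab}. So $LF_{\ud}(\Gamma)$ is flat exactly when the compatibility conditions cut out $M_{\ud}(\Gamma)$ as a scheme.

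\medskip
Flatness of $LG_r(\Gamma)$ was proved for $r=1$ by Faltings \cite{Fal}, for simplices by G\"ortz \cite{Gor}, and for the convex hull of two lattices by Helm and Osserman \cite{HO}. The main theorem of \cite{HZ} treats locally linearly independent configurations, which are trees. The sequel \cite{HZ2} treats locally weakly independent configurations, a class containing both these trees and the simplices. In both papers $\Gamma$ lies in one apartment, and the proofs decompose each point of the special fiber into representations of dimension at most $(1,\dots,1)$. The question of what happens for longer flags is raised in the introductions of \cite{Gor} and \cite{HZ}.

\medskip
Local linear independence and the property of being a simplex both pass from $\Gamma$ to its \emph{multiples} $m\Gamma=\{[L_v^{\oplus m}]\}$ in $V^{\oplus m}$. We find the weakest hypothesis of this kind that gives flatness. Let $M_\Gamma=(L_v/\pi L_v)_v$ be the quiver representation attached to $\Gamma$. Call $\Gamma$ \emph{rigid} if $\dim\End(M_\Gamma)=d^2$. Every convex configuration in an apartment is rigid. Let $\dist$ be the graph distance in the building, and call $\Gamma$ \emph{Dynkin} if the form
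\[
q_\Gamma(a)=-\tfrac12\sum_{u,v\in I}\dist(u,v)\,a_ua_v\qquad\text{on}\qquad\Big\{a\in\ZZ^I:\sum a_v=0\Big\}
\]
is positive definite. This lattice is then a root lattice of type ADE. We call its diagram the \emph{type} of $\Gamma$. We write $h(\Gamma)$ for the largest Coxeter number of a connected component, with $h(\Gamma)=2$ if $|I|=1$. For a flag length $l\ge1$, consider the condition
\begin{equation}\label{eq:star}
\Gamma\text{ is rigid and Dynkin, and }\ (h(\Gamma)-2)(l-1)\le 3.
\end{equation}
For linked Grassmannians the inequality is automatic.

\begin{thm}[Theorems \ref{thm:necessity} and \ref{thm:flat}]\label{thm:main}
Suppose $\operatorname{char}\kappa=0$. For a convex configuration $\Gamma$ and $l\geq1$, the following are equivalent.
\begin{enumerate}
\item Condition \eqref{eq:star} holds.
\item For every $m\ge1$ and every index $\ud$ of length $l$, the scheme $LF_{\ud}(m\Gamma)$ is integral and flat over $R$, and equals $M_{\ud}(m\Gamma)$.
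\end{enumerate}
The implication $(2)\Rightarrow(1)$ holds in every characteristic.
\end{thm}

Every ADE diagram occurs. Configurations satisfying \eqref{eq:star} need not lie in an apartment, and their special fibers may have indecomposable summands of dimension greater than $(1,\dots,1)$; see \S\ref{sub:examples}.

The singularities depend only on the type and on $l$. Under \eqref{eq:star}, let $Q(\Gamma,l)$ be the diagram obtained by replacing each component $\Delta$ of the type as follows:
\begin{equation}\label{eq:table}
\begin{gathered}
(\Delta,1)\mapsto\Delta,\qquad (A_1,l)\mapsto A_l,\qquad (A_2,2)\mapsto D_4,\\
(A_2,3),(A_3,2)\mapsto E_6,\qquad (A_2,4),(A_4,2)\mapsto E_8 .
\end{gathered}
\end{equation}

\begin{thm}[Theorem \ref{thm:local}, Corollaries \ref{cor:dense} and \ref{cor:typeA}]\label{thm:main2}
Assume \eqref{eq:star}, in any characteristic, and put $Q=Q(\Gamma,l)$. Up to smooth factors, the special fibers of the $LF_{\ud}(m\Gamma)$ have the same singularities as those of the matrix schemes $Z_Q(\mathbf r)$ of Definition \ref{def:Z}. They are generically smooth. If all components of $Q$ have type A, then $LF_{\ud}(m\Gamma)$ is flat, normal and Cohen--Macaulay with reduced fibers.
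\end{thm}

When $Q$ has a component of type D or E, we do not know whether the special fiber is reduced or Cohen--Macaulay. In that case we also do not prove flatness in positive characteristic.

\medskip
The main difficulty in Theorem \ref{thm:main} is to exclude embedded components in the special fiber. We do this by a duality. Skew Howe duality turns linear forms on the homogeneous coordinate ring into covariants on a second matrix scheme of large size. Flatness then becomes the statement that functions extend from one divisor of the second scheme. Positivity of the quadratic form lets us deduce this from Kawamata's extension theorem for pluricanonical forms \cite{Kaw}.

Several ingredients are classical. Matrix factorizations are due to Eisenbud \cite{Eis}. Root lattices arise from graph metrics in the work of Terwilliger and Deza \cite{TD}. Our duality is close in spirit to the reciprocity for semi-invariants in \cite{DW}. A different relation between tiled orders and posets is studied in \cite{IL}.

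\subsection*{Roadmap}
In Section \ref{sec:mf} we describe the matrix factorizations over the order attached to $\Gamma$, prove that \eqref{eq:star} is necessary, and give examples. In Section \ref{sec:geometry} we reduce the local geometry to the schemes $Z_Q(\mathbf r)$ and prove Theorem \ref{thm:main2}. In Section \ref{sec:flat} we prove that these schemes are flat.

\subsection*{Notations and conventions}
The field $\kappa$ is algebraically closed, $\pi$ is a uniformizer of $R$, and $K$ is the fraction field. We write $\widetilde\Gamma$ for the set of all lattices with class in $\Gamma$, ordered by inclusion. Convexity means that $\widetilde\Gamma$ is closed under intersection. Let $n_{uv}$ be the least integer with $\pi^{n_{uv}}L_u\subset L_v$, so that $\dist(u,v)=n_{uv}+n_{vu}$. An index of length $l$ for $m\Gamma$ is a sequence $0<d_1<\dots<d_l<md$. Quivers are acyclic, and Dynkin quivers may be disconnected. Modules are finitely generated.

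\section{Linked Flag Schemes and Matrix Factorizations}\label{sec:mf}
In this section we attach a triangulated category to $\Gamma$. We show that it is either the category of two-periodic complexes of a Dynkin quiver, or contains objects that obstruct flatness.

\subsection{Definition and basic properties}
For a commutative ring $A$ and $t\in A$, let $\Lambda(A,t)$ be the $A$-algebra with basis $(x_{uv})_{u,v\in I}$ and products
\[x_{vw}x_{uv}=t^{\,n_{uv}+n_{vw}-n_{uw}}x_{uw},\]
all other products being zero. A module $N$ consists of $A$-modules $N(u)$ and maps $x_{uv}\colon N(u)\to N(v)$. Thus $M=\bigoplus L_u$ is a $\Lambda(R,\pi)$-module, and $M_\Gamma=M/\pi M$.

Let $\Lambda_l(A,t)$ be the algebra whose modules are chains $N^1\to\dots\to N^l$ of $\Lambda(A,t)$-modules. Write $N\langle s\rangle$ for the chain which is $0$ before position $s$ and $N$ from there on. Then $LF_{\ud}(m\Gamma)$ parametrizes the submodules $U\subset M^m\langle1\rangle$ for which each $U^s(u)$ is a subbundle of rank $d_s$.

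Put $\Lambda_l=\Lambda_l(\kappa[[t]],t)$ and $\Lambda=\Lambda_1$. A bar denotes reduction modulo $t$. The indecomposable projective $\Lambda_l$-modules are the $P_u\langle s\rangle$, where $P_u=\Lambda x_{uu}$. A $\ov\Lambda_l$-module $N$ is \emph{balanced} if $\dim N^s(u)$ is independent of $u$ for each $s$. Projective $\ov\Lambda_l$-modules are balanced. If $\Gamma$ lies in an apartment, then $M_\Gamma$ is a sum of $d$ modules $\ov P_u$ \cite[\S2.1]{HZ}. Since $\dim\Hom(\ov P_u,\ov P_v)=1$, such a $\Gamma$ is rigid.

A \emph{factorization} is a $\ZZ/2$-graded projective $\Lambda_l$-module $X=X_0\oplus X_1$ with an odd endomorphism $D$ such that $D^2=t$. Each $\Hom(X,Y)$ is a $\ZZ/2$-graded complex, and the homotopy category is triangulated. Put $\cok X=X_0/DX_1$. We use the following standard facts, which are proved as in \cite{Eis}.
\begin{enumerate}
\item[(F1)] The functor $\cok$ identifies the homotopy category with the stable category of those $\ov\Lambda_l$-modules which have projective dimension at most one over $\Lambda_l$.
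\item[(F2)] There is an exact sequence $0\to\cok X\to\ov X_1\to\cok (X[1])\to0$.
\item[(F3)] The map $\Hom(X,Y)\to\Hom(X,\cok Y)$ is a quasi-isomorphism, because the kernel of $Y\to\cok Y$ is contractible. Hence $\Ext^i_{\ov\Lambda_l}(\cok X,\cok Y)=H^i\Hom(X,Y)$ for $i\geq1$. In particular this group vanishes when $\cok Y$ is projective.
\end{enumerate}
Let $[X]=[X_0]-[X_1]$ in the Grothendieck group of projective modules. Let $\chi(X,Y)$ be the Euler characteristic of $\Hom(X,Y)$.

\begin{lem}\label{lem:euler}
\begin{enumerate}
\item If $\cok Y$ is balanced, then $\chi(X,Y)=0$ for all $X$.
\item If $l=1$, then $\chi(X,X)=q_\Gamma([X])$.
\item If $[Y]=0$, then the sum of $\cok Y$ and a suitable projective module is a point of the special fiber of some $LF_{\ud}(m\Gamma)$.
\end{enumerate}
\end{lem}
\begin{proof}
Write $[X]=\sum a_{u,s}[P_u\langle s\rangle]$. Since $D$ is invertible after inverting $t$, we have $\sum_ua_{u,s}=0$ for each $s$. By (F3),
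\[\chi(X,Y)=\sum a_{u,s}\dim(\cok Y)^s(u),\]
which gives (1).

Let $l=1$ and $[Y]=(b_v)$. Identify $P_v(u)$ with $t^{n_{vu}}\kappa[[t]]$. Then $D\colon Y_1(u)\to Y_0(u)$ is given by one matrix over $\kappa((t))$ for all $u$. Therefore
\[\dim(\cok Y)(u)=\ord_t\det D-\sum_v b_vn_{vu}.\]
This gives (2). Applied to each $Y^s$, it also shows that $\cok Y$ is balanced in (3).

By (F2), $\cok Y$ embeds in a projective $\ov\Lambda_l$-module. Every $x_{uv}$ is nonzero on $M_\Gamma$, so a general vector of $M_\Gamma(u)$ embeds $\ov P_u\langle s\rangle$ in $M_\Gamma\langle1\rangle$. For (3), add projective summands to make the dimensions strictly increasing in $s$, and take $m$ large.
\end{proof}

\subsection{Collections of factorizations}
Let $\mathsf A$ be a path algebra over $\kappa$, or a tensor product of two path algebras.

\begin{defn}
An \emph{$\mathsf A$-collection} is a factorization $T=\bigoplus T_i$, with one summand for each vertex, together with a homomorphism from $\mathsf A$ to the even cocycles of $\End(T)$. This homomorphism must send the vertex idempotents $e_i$ to the projections and induce an isomorphism $\mathsf A\cong H^*\End(T)$. The collection is \emph{full} if the $T_i$ generate the homotopy category under cones and shifts. When $\mathsf A=\kappa Q$ we speak of a \emph{$Q$-collection}.
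\end{defn}

To obtain a $Q$-collection it suffices to know that $H^*\End(T)$ is $\kappa Q$ in even degree, since the arrows can be lifted freely.

Let $(C,\partial)$ be a two-periodic complex of projective right $\mathsf A$-modules. Put $\Phi(C)=C\otimes_{\mathsf A}T$, with odd endomorphism $\partial\otimes1+1\otimes D$ and the usual sign rule. This defines a dg functor to factorizations. By the five lemma, it is a quasi-isomorphism on Hom complexes between foldings of bounded complexes. We record three consequences.
\begin{enumerate}
\item[(C1)] Over $\kappa Q$, every two-periodic complex of projectives is a sum of foldings of two-term complexes \cite[\S4]{Bri}. So $\Phi$ is fully faithful on homotopy categories, and it is an equivalence if $T$ is full.
\item[(C2)] Applying $\Phi$ to a tilting complex with endomorphism algebra $\mathsf A'$ gives an $\mathsf A'$-collection, which is full if $T$ is. In particular, a forest may be reoriented at will.
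\item[(C3)] If $T$ is a $Q$-collection over $\Lambda$, the $T_i\langle s\rangle$ form a $(\kappa Q\otimes\kappa A_l)$-collection over $\Lambda_l$. It is full if $T$ is, since every factorization over $\Lambda_l$ is an iterated extension of factorizations $X\langle s\rangle$.
\end{enumerate}

\begin{prop}\label{prop:obstruction}
Suppose that $\Lambda_l$ has a $Q$-collection with $Q$ extended Dynkin. Then some $LF_{\ud}(m\Gamma)$, with $\ud$ of length $l$, is not flat. If $l=1$, then $\Gamma$ is not Dynkin.
\end{prop}
\begin{proof}
Take two simple regular $\kappa Q$-modules from different homogeneous tubes. They have the same dimension vector, and there are no homomorphisms or extensions between them. Their projective resolutions give factorizations $X,X'$ such that $[X]=[X']$, the complex $\Hom(X,X')$ is acyclic, $\chi(X,X)=0$, and $\chi(T_i,X)\neq0$. By Lemma \ref{lem:euler}, the module $U'=\cok X$ is not balanced, and $[X]\ne0$. For $l=1$ we get $q_\Gamma([X])=0$, which proves the last assertion.

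By Lemma \ref{lem:euler}(3) there is a point $U=U'\oplus U''$ of a special fiber, where $U''$ is the sum of $\cok(X'[1])$ and a projective module. Suppose the linked flag scheme is flat. Then $U$ lifts to a complete discrete valuation ring $R'$ dominating $R$, with residue field $\kappa$. By (F3), $\Ext^1(U',U'')=0$, so $U'$ lifts to a submodule which is an $R'$-direct summand. After inverting $\pi$, all the $x_{uv}$ are invertible. Hence $U'$ is balanced, a contradiction.
\end{proof}

\subsection{Dynkin configurations}

\begin{thm}\label{thm:structure}
If $\Gamma$ is not Dynkin, then $\Lambda$ has an extended Dynkin collection. If $\Gamma$ is Dynkin, then $\Lambda$ has global dimension at most two and has a full $Q$-collection, where the diagram of $Q$ is the type of $\Gamma$.
\end{thm}
\begin{proof}
By Proposition \ref{prop:obstruction}, it suffices to assume that there is no extended Dynkin collection, and to prove that $\Gamma$ is Dynkin with the stated properties. We regard factorizations over a subconfiguration $\Gamma'$ as factorizations over $\Gamma$ which involve only the $P_u$ with $u\in\Gamma'$. So the assumption passes to subconfigurations. We use induction on $|I|$. If $|I|=1$, every factorization is contractible and $Q$ is empty.

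\textit{Step 1. Links are chordal.}
Let $\Lk(w)=\{L\in\widetilde\Gamma:\pi L_w\subsetneq L\subsetneq L_w\}$. For $L_u\in\Lk(w)$, the elements $x_{uw}$ and $x_{wu}$ define an \emph{edge factorization} $E_{uw}$ with even part $P_u$ and odd part $P_w$. Its cokernel vanishes at $w$. At $L_{u'}\in\Lk(w)$ the cokernel is $\kappa$ if $L_u\subset L_{u'}$, and $0$ otherwise. By (F3),
\begin{equation}\label{eq:link}
H^*\Hom(E_{u'w},E_{uw})=\begin{cases}\kappa\ \text{ in even degree}&\text{if }L_u\subset L_{u'},\\0&\text{otherwise.}\end{cases}
\end{equation}
An induced cycle of length at least four in the comparability graph of $\Lk(w)$ contains no chain of three elements. By \eqref{eq:link} it would give a collection of type $\widetilde A$. So these graphs are chordal.

\textit{Step 2. The global dimension.}
Graded $\Lambda(\kappa[t],t)$-modules are representations of the poset $\widetilde\Gamma$. For $L\subsetneq L'$, the group $\Ext^i$ between the corresponding simple modules is the reduced cohomology $\widetilde H^{i-2}$ of the open interval $(L,L')$ \cite{Cib,IZ}.

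If $L'\subset\pi^{-1}L$, this interval lies in a link. Its order complex is then the clique complex of a chordal graph, so its components are contractible. Otherwise $N\mapsto N\cap\pi^{-1}L$ maps the interval to itself, and the inclusions $N\supset N\cap\pi^{-1}L\subset L'\cap\pi^{-1}L$ contract it. So $\Ext^i$ between simple modules vanishes for $i\ge3$, and $\Lambda$ has global dimension at most two. In particular:
\begin{equation}\label{eq:torsionless}
\text{every submodule of a projective $\ov\Lambda$-module is the cokernel of a factorization.}
\end{equation}
The same holds for right modules and for convex subconfigurations.

\textit{Step 3. Removing a vertex.}
Choose $L_v\in\widetilde\Gamma$ maximal among the lattices that miss a fixed nonzero vector. There is a least $L_w\in\widetilde\Gamma$ strictly containing $L_v$, so $\Gamma'=\Gamma\setminus\{[L_v]\}$ is convex. We have $L_w\subset\pi^{-1}L_v$. Equality is impossible, since the least representative of another class containing $L_v$ does not contain $\pi^{-1}L_v$. Thus $L_v$ is a maximal element of $\Lk(w)$.

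The cokernel of $E=E_{vw}$ is the simple module $S_v$. By (F3), $H^*\End(E)=\kappa$, and $\Hom(X,E)$ is acyclic for $X$ over $\Gamma'$.

Let $X$ have no contractible summand, and suppose that $P_v$ is a summand of $X_0$. A surjection $X_0\to S_v$ is then a cocycle, so it comes from a morphism $X\to E$. After removing a contractible summand, the cone has fewer copies of $P_v$ than $X$. Hence $E$ and the factorizations over $\Gamma'$ generate. Repeating this argument, we see that
\begin{equation}\label{eq:edges}
\text{the edge factorizations generate the homotopy category.}
\end{equation}

\textit{Step 4. Cutting $\Gamma'$ at $w$.}
Represent each $u\in\Gamma'\setminus\{w\}$ by the lattice with $L_u\subset L_w$ and $L_u\not\subset\pi L_w$. These lattices form a poset $\mathcal N$. Let $\mathcal N_1,\dots,\mathcal N_k$ be its connected components, and put $\Gamma_c=\mathcal N_c\cup\{w\}$.

Let $u\in\mathcal N\setminus\mathcal N_c$. We claim that every $N\in\widetilde\Gamma_c$ containing $L_u$ contains $L_w$. Otherwise $N=\pi^{-j}L_{u'}$ with $u'\in\mathcal N_c$ and $j\geq0$. Then $N\cap L_w$ is an element of $\mathcal N$ above both $L_u$ and $L_{u'}$, which is impossible.

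The claim shows that $L_u$ is not an intersection of members of $\widetilde\Gamma_c$, so $\Gamma_c$ is convex. It also gives $n_{uu'}=n_{uw}+n_{wu'}$ for $u'\in\Gamma_c$. Hence every edge of $\Gamma'$ lies in some $\Gamma_c$. Moreover, if $Y$ is a factorization over $\Gamma_{c'}$ with $c'\neq c$, its restriction to $\Gamma_c$ is $P_w\otimes_{\kappa[[t]]}Y(w)$, which is contractible. So factorizations over different $\Gamma_c$ are orthogonal. By induction and \eqref{eq:edges}, each $\Gamma_c$ has a full Dynkin collection, and their union is a full collection for $\Gamma'$.

Let $\mathcal N^v=\{L_u\in\mathcal N:L_u\subset L_v\}$. We show that each $\mathcal N^v\cap\mathcal N_c$ is connected or empty. If $N'$ covers $N$ in $\widetilde\Gamma$ or in $\widetilde\Gamma'$, then $\pi N'\subset N$, because $N\subsetneq N'\cap\pi^{-1}N$. So sending $L_u$ to the least member of $\widetilde\Gamma'$ containing $L_u+\pi L_w$ is an order-preserving retraction of $\mathcal N$ onto $\Lk(w)\setminus\{L_v\}$.

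This retraction preserves $\mathcal N^v$. Indeed, a lattice containing $L_u$ and covered by $L_v$ strictly contains $\pi L_v$, and therefore contains $\pi L_w$. If $\mathcal N^v\cap\mathcal N_c$ were disconnected, two components of $\mathcal N^v\cap\Lk(w)$ would be joined by a path in $\Lk(w)\setminus\{L_v\}$. A shortest path joining two such components, together with $L_v$, would be an induced cycle of length at least four. This contradicts Step 1.

\textit{Step 5. Attaching $E$.}
Let $E^*=\Hom(E,\Lambda)$. As in (F3), $\Hom(E,X)=E^*\otimes_\Lambda X$ is naturally quasi-isomorphic to $(\cok E^*)\otimes_\Lambda X$. Let $N_c$ be the restriction of the right module $\cok E^*$ to $\Gamma_c$, so that
\[N_c(u)=P_u(v)/x_{wv}P_u(w).\]
This space is $\kappa$ for $u\in\mathcal N^v\cap\mathcal N_c$ and is $0$ otherwise. Inclusions within the support act by isomorphisms. By Step 4, $N_c$ is zero or indecomposable. It vanishes at $w$, so it is not a nonzero projective module. Multiplication by $x_{vw}$ embeds it in the projective right module $u\mapsto\ov P_u(w)$.

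By \eqref{eq:torsionless} and (F1), $N_c=\cok Y_c^*$ for a factorization $Y_c$ over $\Gamma_c$ which is zero or indecomposable in the homotopy category. Hence
\[H^*\Hom(E,X)\cong H^*\Hom(Y_c,X),\]
naturally in the factorization $X$ over $\Gamma_c$.

In the derived category of a Dynkin quiver, every indecomposable object is an Auslander--Reiten translate of a projective module \cite{Hap}. By (C1) and (C2), we may therefore choose the full collection for $\Gamma_c$ so that it contains $Y_c$, when $Y_c\neq0$. Adding $E$ to the union of these collections gives a full $Q$-collection. Here $Q$ has one new source, with one arrow to each nonzero $Y_c$. Thus $Q$ is a forest. It contains no extended Dynkin subtree, so it is Dynkin.

By \eqref{eq:edges}, the $|I|-1$ classes $[T_i]$ generate $\{a:\sum a_v=0\}$, so they form a basis. By Lemma \ref{lem:euler}(2), $q_\Gamma$ is the quadratic Euler form of $\kappa Q$. So $\Gamma$ is Dynkin of type $Q$.
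\end{proof}

\begin{cor}\label{cor:flags}
Let $\Gamma$ be Dynkin. If $(h(\Gamma)-2)(l-1)\le3$, then $\Lambda_l$ has a full collection with diagram $Q(\Gamma,l)$. Otherwise it has an extended Dynkin collection.
\end{cor}
\begin{proof}
The pairs $(\Delta,l)$ satisfying the inequality are those listed in \eqref{eq:table}. The algebras $\kappa A_2\otimes\kappa A_n$ for $n=2,3,4$ are derived equivalent to path algebras of types $D_4,E_6,E_8$ respectively \cite{KLM,Lad}. So the first assertion follows from (C2) and (C3).

If the inequality fails, then (C3) gives a collection for one of $A_3\times A_3$, $D_4\times A_2$ or $A_5\times A_2$. By (C2) we may orient each factor freely. We view the product as a poset and write $A_2=\{0<1\}$.
\begin{itemize}
\item Orient $A_3$ as $1<2>3$. Then $(1,2),(3,2),(2,1),(2,3),(2,2)$ form $\widetilde D_4$.
\item Make the center $c$ of $D_4$ maximal. Then $D_4\times\{1\}$ and $(c,0)$ form $\widetilde D_4$.
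\item Orient $A_5$ as $1<2>3<4>5$. Then $A_5\times\{1\}$, $(2,0)$ and $(4,0)$ form $\widetilde D_6$.\qedhere
\end{itemize}
\end{proof}

\begin{thm}\label{thm:necessity}
If $LF_{\ud}(m\Gamma)$ is flat for all $m$ and all $\ud$ of length $l$, then \eqref{eq:star} holds.
\end{thm}
\begin{proof}
Theorem \ref{thm:structure}, (C3), Corollary \ref{cor:flags} and Proposition \ref{prop:obstruction} give everything except rigidity. Take $m=l+1$ and $d_s=sd$. Consider the open subscheme where each $U^s$ projects isomorphically onto the first $s$ copies of $M$. It is the scheme of unipotent block lower triangular endomorphisms of $M^{l+1}$. Its two fibers have dimensions $\binom{l+1}2d^2$ and $\binom{l+1}2\dim\End(M_\Gamma)$, and flatness makes these equal.
\end{proof}

\subsection{Examples of Dynkin configurations}\label{sub:examples}

\begin{ex}
If $\Gamma$ is a tree, then $q_\Gamma(a)$ is the sum, over the edges, of the square of the total weight on one side. So the type is a union of copies of $A_1$. Locally linearly independent configurations are trees in an apartment \cite{HZ}, so they satisfy \eqref{eq:star} for every $l$.

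A lattice together with the $d+1$ neighbors given by lines in general position is a tree that lies in no apartment. It is rigid. Indeed, an endomorphism of $M_\Gamma$ is a scalar at the center and has $d-1$ further parameters at each leaf, and $1+(d+1)(d-1)=d^2$.
\end{ex}

\begin{ex}\label{ex:simplex}
A simplex with $n+1$ vertices has $q_\Gamma(a)=\frac12\sum a_v^2$, so its type is $A_n$. Its linked Grassmannians are the standard local models. For $n,l\ge2$, condition \eqref{eq:star} holds exactly when $(n,l)$ is $(2,2)$, $(2,3)$, $(2,4)$, $(3,2)$ or $(4,2)$.
\end{ex}

\begin{ex}
The lattices $\langle\pi^{-a}e_1,\pi^{-b}e_2,e_3\rangle$ with $0\le a\le n$ and $0\le b\le1$ form a convex strip of $2n$ triangles. Number them by $p=2a-b$, so that $\dist(p,p')=\lceil|p-p'|/2\rceil$. Take the differences of consecutive vertices, with alternating signs. They are roots with pairwise inner product $1$, so the type is $A_{2n+1}$. In contrast, a vertex of this apartment together with its six neighbors is not Dynkin, since its link is a hexagon.
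\end{ex}

\begin{ex}
Let $\Delta$ be a connected ADE diagram, ordered so that every vertex is minimal or maximal. Let $L_0$ have basis $e_0$ and $(e_i)_{i\in\Delta}$, and put $L_i=\pi L_0+\sum_{j\le i}Re_j$. These lattices form a convex configuration in an apartment. By \eqref{eq:link} its type is $\Delta$.
\end{ex}

\section{Geometry of Linked Flag Schemes in the Dynkin Case}\label{sec:geometry}
Throughout this section we assume \eqref{eq:star}. We orient $Q=Q(\Gamma,l)$ so that every vertex is a source or a sink, and we fix a full $Q$-collection over $\Lambda_l$.

\subsection{The local structure}

\begin{defn}\label{def:Z}
For $\mathbf r\in\ZZ_{\ge0}^{Q_0}$, choose spaces $V_i,V_i'$ of dimension $r_i$. Let $Z_Q(\mathbf r)$ be the affine $\kappa[\pi]$-scheme of linear maps
\[F_i\colon V_i\to V_i',\qquad G_i\colon V_i'\to V_i,\qquad \phi_e\colon V_i\to V_j,\qquad\psi_e\colon V_i'\to V_j',\]
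for vertices $i$ and arrows $e\colon i\to j$, subject to
\[F_iG_i=\pi,\qquad G_iF_i=\pi,\qquad \psi_eF_i=F_j\phi_e,\qquad \phi_eG_i=G_j\psi_e .\]
\end{defn}

Let $C=\bigoplus_i(V_i\oplus V_i')\otimes e_i\kappa Q$, where $V_i$ is even at sources and odd at sinks, and $V_i'$ has the opposite parity. Then $Z_Q(\mathbf r)$ is the scheme of odd endomorphisms $\partial$ of $C$ with $\partial^2=-\pi$. The diagonal blocks of $\partial$ are $(F_i,-G_i)$ at sources and $(-F_i,G_i)$ at sinks. The other blocks are $(\phi_e,\psi_e)$.

Two pointed schemes are \emph{smoothly equivalent} if their complete local rings become isomorphic over the base after adjoining power series variables.

\begin{lem}\label{lem:ext}
Every point $U$ of the special fiber of $LF_{\ud}(m\Gamma)$ satisfies $\Ext^1_{\ov\Lambda_l}(U,M_\Gamma^m\langle1\rangle)=0$.
\end{lem}
\begin{proof}
For adjacent $u,w$, the complex $M_\Gamma(u)\rightleftarrows M_\Gamma(w)$ is exact. By \eqref{eq:edges}, $\Hom(X,M_\Gamma)$ is acyclic for every factorization $X$ over $\Lambda$. Choose an exact sequence $0\to N\to\ov P\to M_\Gamma\to0$ with $\ov P$ projective. Then $\Hom(X,N)$ is also acyclic for all $X$. By \eqref{eq:torsionless} we may take $X$ with $\cok X=N$, so $N$ is projective by (F3).

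The module $\ov P$ has $d$ more indecomposable summands than $N$. Hence
\[\dim\End(M_\Gamma)-\dim\Ext^1(M_\Gamma,M_\Gamma)=d^2,\]
and rigidity gives $\Ext^1(M_\Gamma,M_\Gamma)=0$.

By \eqref{eq:torsionless} and (F3), projective $\ov\Lambda$-modules have injective dimension at most one. The same therefore holds for $M_\Gamma$. So $\Ext^1(U^l,M_\Gamma^m)$ is a quotient of $\Ext^1(M_\Gamma^m,M_\Gamma^m)=0$. By adjunction, it equals the group in the statement.
\end{proof}

\begin{thm}\label{thm:local}
The special fiber of $LF_{\ud}(m\Gamma)$ at any closed point $U$ is smoothly equivalent to the special fiber of some $Z_Q(\mathbf r)$ at a closed point $z$. If $R$ contains a field, the same holds for the total spaces over $\widehat R=\kappa[[\pi]]$. Every pair $(\mathbf r,z)$ occurs for some $m$, $\ud$ and $U$.
\end{thm}
\begin{proof}
For a $\ov\Lambda_l$-module $N$, let $\Def_N$ be its deformation functor. It assigns to an Artin local $R$-algebra $A$ with residue field $\kappa$ the isomorphism classes of lifts of $N$ to $A$-flat $\Lambda_l(A,\pi)$-modules.

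\textit{Step 1. Passing to a syzygy.}
Choose $0\to\Omega\to\ov P\to U\to0$ with $\ov P$ projective. The module $U$ is filtered by the $(U^s/U^{s-1})\langle s\rangle$. By \eqref{eq:torsionless} and the horseshoe lemma, $\Omega$ is the cokernel of a factorization. Lifting the surjection and taking its kernel defines the second map in
\[\widehat{LF}_U\longrightarrow\Def_U\longrightarrow\Def_\Omega .\]
The first map is smooth, since by Lemma \ref{lem:ext} the embedding of $U$ lifts along any deformation of $U$. The second is smooth, since $\Ext^1(\Omega,\ov P)=0$ and so the inclusion of $\Omega$ lifts along any deformation of $\Omega$. This step is valid for every $R$.

\textit{Step 2. The point $z$.}
By (C1), after enlarging $\ov P$ we have $\Omega=\cok\Phi(C)\oplus\ov P'$, for a complex $(C,\partial)$ and a projective module $P'$. Since $\Omega$ is balanced, $\chi(T_i,\Phi(C))=0$ for all $i$. The Cartan matrix of $\kappa Q$ is invertible, so $C_0\cong C_1$. Thus $\partial$ is a point $z$ of the special fiber of some $Z_Q(\mathbf r)$.

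Conversely, given $z$ and its complex $C$, apply Lemma \ref{lem:euler}(3) to $\Phi(C)[1]$. By (F2), this gives a point $U$ with syzygy $\cok\Phi(C)$.

\textit{Step 3. Comparing deformations.}
From now on, let $A$ run over $\kappa[[\pi]]$-algebras if $R$ contains a field, and over $\kappa$-algebras with $\pi=0$ in general. Let $X$ be the sum of $\Phi(C)$ and the contractible factorization $(t,1)$ on $P'\oplus P'$, so that $\cok X=\Omega$. For a point $\partial_A$ of $\widehat Z_z(A)$, define an odd endomorphism of $X\otimes A$ by
\[\Psi(\partial_A)=(\partial_A\otimes1+1\otimes D)\oplus(t-\pi,1).\]
Its square is $t-\pi$, so its cokernel is a deformation of $\Omega$. We show that the resulting map $\widehat Z_z\to\Def_\Omega$ is smooth, by the usual argument for quasi-isomorphic dg algebras (compare \cite{GM}).

Let $A'\to A$ be a small extension with kernel $\kappa\epsilon$, and let $\Omega'$ lift $\cok\Psi(\partial_A)$. Lift the presentation to a surjection $X_0\otimes A'\to\Omega'$. Its kernel is a flat deformation of the projective module $X_1$, so it is isomorphic to $X_1\otimes A'$. Since $t-\pi$ kills $\Omega'$, we obtain a lift $D'$ of $\Psi(\partial_A)$ with $D'^2=t-\pi$ and cokernel $\Omega'$.

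Choose any lift $\partial'$ of $\partial_A$, and write
\[\partial'^2=-\pi+\epsilon o,\qquad D'=\Psi(\partial')+\epsilon y .\]
Then $o$ is a cocycle, and $\Phi(o)$ is the coboundary of $-y$. The map $\End(C)\to\End(X)$ is a quasi-isomorphism by (C1). So $o$ is a coboundary, and we can change $\partial'$ to make $o=0$. Now $y$ is a cocycle. Changing $\partial'$ by $\epsilon$ times a cocycle, we can make $y$ a coboundary. Then $D'$ and $\Psi(\partial')$ are conjugate by an automorphism congruent to $1$ modulo $\epsilon$. This proves smoothness.

Both complete local rings are therefore power series rings over a hull of $\Def_\Omega$ \cite{Sch}.
\end{proof}

\subsection{The special fiber}

\begin{cor}\label{cor:dense}
The points with projective syzygy are dense in the special fiber of $LF_{\ud}(m\Gamma)$, and the scheme is smooth over $R$ at these points. In particular it is irreducible.
\end{cor}
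\begin{proof}
If $\Omega$ is projective, then $\Def_\Omega$ is trivial, and Step 1 above gives smoothness.

For an arbitrary point $U$, choose $C$ in Step 2 without contractible summands. Then all $F_i$ and $G_i$ vanish at $z$. The locus where they vanish is the affine space of pairs $(\phi,\psi)$ of representations of $Q$ of dimension $\mathbf r$. By Gabriel's theorem, a general such pair admits an isomorphism $F$. Scaling $F$ to zero shows that $z$ lies in the closure of the locus where all $F_i$ are invertible and all $G_i$ vanish. There the complex is contractible.

Choose a formal arc through $z$ with generic point in this locus. By Steps 1 and 3, there is a formal arc through $U$ in the special fiber which induces the same deformation of $\Omega$. Its generic point has projective syzygy, and this condition is open.
\end{proof}

\begin{cor}\label{cor:components}
Suppose that $\Gamma$ is Dynkin and lies in an apartment. The indecomposable subrepresentations of the $M_\Gamma^m$ are the $\ov P_u$ and one further module for each root of $q_\Gamma$. The irreducible components of the special fiber of $LG_r(\Gamma)$ correspond to the isomorphism classes of projective subrepresentations of $M_\Gamma$ of dimension $(r,\dots,r)$.
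\end{cor}
\begin{proof}
Here $M_\Gamma$ is projective, so the subrepresentations in question are exactly the cokernels of factorizations. The first assertion follows from (F1), (C1) and Gabriel's theorem. Such a cokernel is projective if its syzygy is. The points isomorphic to a given projective module $\ov P$ form an open set. This set is irreducible, being the image of an open subset of $\Hom(\ov P,M_\Gamma)$. Now apply Corollary \ref{cor:dense}.
\end{proof}

\begin{cor}\label{cor:typeA}
If all components of $Q$ have type A, then $LF_{\ud}(m\Gamma)$ is flat, normal and Cohen--Macaulay with reduced fibers.
\end{cor}
\begin{proof}
In positive characteristic, the special fibers of the standard local models are reduced \cite{Gor}. They are also Cohen--Macaulay \cite[Theorems 1.1 and 1.2]{FHLR}; see also \cite{He}. These fibers are defined over $\ZZ$, so both properties follow in characteristic zero by constructibility.

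By Example \ref{ex:simplex} and the last assertion of Theorem \ref{thm:local}, the special fiber of every $Z_{A_n}(\mathbf r)$ is reduced and Cohen--Macaulay. The special fiber of $Z_Q(\mathbf r)$ is a product of these. So the special fiber of $LF=LF_{\ud}(m\Gamma)$ is reduced and Cohen--Macaulay.

Let $\mathcal I$ be the ideal of the Mustafin degeneration in $LF$. By Corollary \ref{cor:dense} and reducedness, the two schemes have the same special fiber. The Mustafin degeneration is flat, so $\mathcal I/\pi\mathcal I=0$, and hence $\mathcal I=0$. Thus $LF$ is flat. Since its generic fiber is smooth and its special fiber is reduced and Cohen--Macaulay, it is normal and Cohen--Macaulay.
\end{proof}

\section{Flatness in Characteristic Zero}\label{sec:flat}
In this section we complete the proof of Theorem \ref{thm:main}. Let $Q$ be any Dynkin quiver in which every vertex is a source or a sink. Its Tits form $q_Q(x)=\sum x_i^2-\sum_{i\to j}x_ix_j$ is positive definite.

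\begin{thm}\label{thm:flat}
If $\operatorname{char}\kappa=0$, then every $Z_Q(\mathbf r)$ is flat over $\kappa[\pi]$. Consequently, under \eqref{eq:star}, every $LF_{\ud}(m\Gamma)$ is integral and flat, and equals $M_{\ud}(m\Gamma)$.
\end{thm}

The second assertion follows from the first by Theorem \ref{thm:local}, since $R$ contains $\mathbb Q$ and the generic fiber is a flag variety. The scheme $Z_Q(\mathbf r)$ is defined over $\mathbb Q$, so we may assume $\kappa=\CC$.

\subsection{Extending functions from one component}
We use the following result.

\begin{thm}[{\cite[Theorem A]{Kaw}}]\label{thm:kawamata}
Let $f\colon Y\to\mathcal Y$ be a projective morphism from a smooth complex variety to an affine variety, and let $S\subset Y$ be a smooth irreducible divisor. Suppose that a positive multiple of $K_Y+S$ is linearly equivalent to the sum of an $f$-ample divisor and an effective divisor not containing $S$. Then
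\[H^0(Y,k(K_Y+S))\to H^0(S,kK_S)\]
is surjective for every $k\ge1$.
\end{thm}

Fix dimension vectors $0\le\mathbf c\le\mathbf n$. Let $Y^\circ\subset Z_Q(\mathbf n)$ be the open subscheme where $\rk F_i\ge n_i-c_i$ and $\rk G_i\ge c_i$ for all $i$. Let $S^\circ\subset Y^\circ$ be the fiber over $\pi=0$. The group $H=\prod\GL(V_i)\times\GL(V_i')$ acts on both.

\begin{prop}\label{prop:extend}
The scheme $S^\circ$ is smooth and irreducible, and $\cO(Y^\circ)\to\cO(S^\circ)$ is surjective.
\end{prop}
\begin{proof}
\textit{Step 1. Coordinates.}
The locus $\pi\ne0$ has coordinates $(\pi,F_i,\phi_e)$, with each $F_i$ invertible. The fiber $S^\circ$ is covered by the $H$-translates of one chart. In this chart, the upper left block of $F_i$ of size $n_i-c_i$ and the lower right block of $G_i$ of size $c_i$ are invertible. There we can write uniquely
\begin{equation}\label{eq:chart}
F_i=u_i^-\begin{pmatrix}A_i&0\\0&\pi A_i'\end{pmatrix}u_i^+,\qquad
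\phi_e=(u_j^+)^{-1}\begin{pmatrix}\phi_{11}&\pi\phi_{12}\\\phi_{21}&\phi_{22}\end{pmatrix}u_i^+ .
\end{equation}
Here $u_i^\pm$ are unipotent block triangular matrices and $A_i,A_i'$ are invertible. The equations determine $G_i$ and $\psi_e$ from these data, and impose no other condition. So $Y^\circ$ and $S^\circ$ are smooth and irreducible. Moreover, each $\delta_i=\pi^{-c_i}\det F_i$ is a unit on $Y^\circ$.

\textit{Step 2. A volume form.}
Put $p(x)=\sum x_i^2+\sum_{i\to j}x_i(n_j-x_j)$. Its quadratic part is $q_Q$, so there are integers $b$ and $b_i$ with
\[p(x)=q_Q(x-\mathbf c)+b+\sum b_ix_i .\]
Write $dF$ and $d\phi$ for the wedge products of the differentials of all entries of the $F_i$ and of the $\phi_e$. Define
\[\omega_0=\frac{d\pi}{\pi}\wedge dF\wedge d\phi,\qquad \omega=\pi^{-b}\prod_i(\det F_i)^{-b_i}\,\omega_0 .\]
The Jacobian of \eqref{eq:chart} is a unit times $\pi^{p(\mathbf c)}$. So the divisor of $\omega$ on $Y^\circ$ is exactly $-S^\circ$.

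\textit{Step 3. The form vanishes along the boundary.}
Let $\mathcal Y$ be the closure of the graph of $(\delta_i)\colon Y^\circ\to\mathbb G_m^{Q_0}$ in $Z_Q(\mathbf n)\times\mathbb G_m^{Q_0}$. It is an affine variety containing $Y^\circ$ as an open subset. Choose a projective resolution $f\colon Y\to\mathcal Y$ which is an isomorphism over $Y^\circ$, such that $Y\setminus Y^\circ$ is a divisor and the closure $S$ of $S^\circ$ is smooth. We claim that
\begin{equation}\label{eq:discrepancy}
\ord_E\omega\ge1\quad\text{for every component $E$ of $Y\setminus Y^\circ$.}
\end{equation}

Let $\nu=\ord_E\pi$, which is positive. Take Smith normal forms over the discrete valuation ring $\cO_{Y,E}\cap\CC(\pi,F)$:
\[F_i=g_i'z_ig_i,\qquad z_i=\operatorname{diag}(z_{i\alpha}),\qquad a_{i\alpha}=\ord_Ez_{i\alpha}.\]
Since $G_i=\pi F_i^{-1}$ is regular along $E$, we have $0\le a_{i\alpha}\le\nu$. We measure orders of one-forms in $\Omega^1_Y(\log E)$. The $(\alpha,\beta)$ entry of
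\[g_i'^{-1}\,dF_i\,g_i^{-1}=g_i'^{-1}dg_i'\,z_i+dz_i+z_i\,dg_i\,g_i^{-1}\]
has order at least $\min(a_{i\alpha},a_{i\beta})$.

For an arrow $e\colon i\to j$, put $\phi'=g_j\phi_eg_i^{-1}$. Both $\phi'$ and $z_j\phi'z_i^{-1}$ are regular along $E$, because $\psi_e=F_j\phi_eF_i^{-1}$ is. So $\phi'_{\beta\alpha}$ and $d\phi'_{\beta\alpha}$ have order at least $\max(a_{i\alpha}-a_{j\beta},0)$. The $g_i$ are functions of $\pi$ and $F$ alone. Hence replacing $d\phi$ by $d\phi'$ changes $\omega_0$ only by a unit.

For $1\le s\le\nu$, let $c_i(s)=\#\{\alpha:a_{i\alpha}\ge s\}$. The estimates above give
\[1+\ord_E\omega_0\ \ge\ \sum_{i,\alpha,\beta}\min(a_{i\alpha},a_{i\beta})+\sum_{i\to j}\sum_{\alpha,\beta}\max(a_{i\alpha}-a_{j\beta},0)=\sum_{s=1}^{\nu}p(\mathbf c(s)).\]
Since $\ord_E\det F_i=\sum_sc_i(s)$, it follows that
\[1+\ord_E\omega\ \ge\ \sum_{s=1}^{\nu}q_Q(\mathbf c(s)-\mathbf c).\]
The $\delta_i$ are units on $Y$, so the vectors $\mathbf c(s)-\mathbf c$ sum to zero. They are not all zero, since otherwise the generic point of $E$ would map into $Y^\circ$. So at least two of them are nonzero. As $q_Q$ is integral and positive definite, this proves \eqref{eq:discrepancy}.

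\textit{Step 4. Extension.}
The hypothesis of Theorem \ref{thm:kawamata} holds. Indeed, $\mathcal Y$ is affine and $f$ is an isomorphism at the generic point of $S$. So every line bundle on $Y$ has a section which does not vanish identically on $S$.

Let $g\in\cO(S^\circ)$. By \eqref{eq:discrepancy}, the residue of $\omega$ vanishes along every component of $S\setminus S^\circ$. So $g\cdot(\operatorname{Res}\omega)^k$ is a regular pluricanonical form on $S$ for large $k$. It extends to a section $\tilde g\,\omega^k$ of $k(K_Y+S)$. By Step 2, $\tilde g$ is regular on $Y^\circ$, and it restricts to $g$.
\end{proof}

\subsection{The duality}
Let $R=\CC[[\pi]]$. Let $B$ be the $R$-algebra whose left modules are the systems $(V_i,V_i',F,G,\phi,\psi)$ satisfying the equations of Definition \ref{def:Z}. It is the tensor product of $RQ$ with the order attached to two adjacent lattices, so it is finite and free over $R$. It has two vertex idempotents $e_x$ for each $i\in Q_0$, and $e_xBe_x=R$. For both we put $r_x=r_i$.

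Let $L=\bigoplus_x(Be_x)^{r_x}$. Let $\mathbb G$ be the product of the Grassmannians of rank $r_x$ quotients $e_xL\to\mathcal U_x$, with $\cO(1)=\bigotimes\det\mathcal U_x$. Let $\mathcal Q\subset\mathbb G$ be the closed subscheme of $B$-module quotients, and let $\mathcal I$ be its ideal. The open subscheme of $\mathcal Q$ where the generators of $L$ map to bases is $Z_Q(\mathbf r)_R$. So it suffices to prove that $H^0(\mathcal Q,\cO(N))$ is free over $R$ for $N\gg0$.

Put $\rho=\sum r_x$ and $W_N=\bigwedge^{N\rho}_R(L^{\oplus N})$. The Lie algebra $\mathfrak g=\Mat_N(B)$ acts on $W_N$. For $g\in\mathfrak g$, put $\theta(g)=\sum_xr_x\operatorname{tr}(e_xge_x)$.

\begin{lem}\label{lem:howe}
For $N\gg0$ we have $H^0(\mathcal Q,\cO(N))=W_N\big/\sum_{g\in\mathfrak g}(g-\theta(g))W_N$.
\end{lem}
\begin{proof}
Taking the top exterior power of $L^{\oplus N}\to\bigoplus_x\mathcal U_x^{\oplus N}$ gives a map
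\[\mu_N\colon W_N\to H^0(\mathbb G,\cO(N)).\]
Skew Howe duality \cite{How} states that $\bigwedge(R^N\otimes E)=\bigoplus_\lambda S_\lambda R^N\otimes S_{\lambda'}E$ for a free module $E$. Together with the Borel--Weil theorem, it shows that $\mu_N$ is the quotient of $W_N$ by the images of the $g-\theta(g)$ with $g\in\bigoplus_x\Mat_N(e_xBe_x)$.

Let $J_N$ be the span of the $\mu_N(gw)$, for $w\in W_N$ and $g\in\Mat_N(e_yBe_x)$ with $x\ne y$. It remains to show that $J_N=H^0(\mathbb G,\mathcal I(N))$ for $N\gg0$.

Over $\mathcal Q$, such a $g$ acts on $\bigoplus\mathcal U_x^{\oplus N}$ with trace zero. So $\mu_N(gw)$ vanishes on $\mathcal Q$.

For the converse, let $b\in e_yBe_x$ and work locally on $\mathbb G$. Let $m$ lie in the kernel of $e_xL\to\mathcal U_x$. Let $w$ be the wedge product of $m$ with lifts of bases of all the $\mathcal U_z$, omitting one basis vector of $\mathcal U_y$. Up to sign, $\mu_1(bw)$ is the omitted coordinate of the image of $bm$ in $\mathcal U_y$. These functions generate $\mathcal I$, so $J_1$ generates $\mathcal I(1)$. Letting $b$ act on the first copy of $L$ only, we get
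\[J_N\supset J_1\cdot H^0(\mathbb G,\cO(N-1)).\]
By Serre vanishing, the right side equals $H^0(\mathbb G,\mathcal I(N))$ for $N\gg0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:flat}]
Fix $N\gg0$. A finite $R$-module is free if every homomorphism from it to $\CC$ lifts to $R$. So by Lemma \ref{lem:howe}, we must lift every linear form $\xi\colon W_N\to\CC$ with $\xi\circ g=\theta(g)\xi$ for all $g\in\mathfrak g$ to an $R$-valued form with the same property.

\textit{Step 1. The dual matrix scheme.}
Consider the free right module $P=B^{\oplus N}$. After choosing bases of the $Pe_x$, it is an $R$-point of a scheme $Z_{Q^{\mathrm{op}}}(\mathbf n)$. Let $A$ be the free right $\CC Q$-module of rank $N$. The reduction $\ov P$ is the sum of two systems with $V=V'=A$, one with $(F,G)=(1,0)$ and one with $(F,G)=(0,1)$. So $P$ is an $R$-point of the open set $Y^\circ$ attached to $\mathbf c=\mathbf n/2$.

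We have $L^{\oplus N}=P\otimes_BL=\bigoplus_x(Pe_x)^{r_x}$. So $W_N=W\otimes_\CC R$ for a representation $W$ of the reductive group $H$. The stabilizer of $P$ in $H_R$ is $\GL_N(B)$, and it induces the given action of $\mathfrak g$.

The dimension vectors of the indecomposable projective $\CC Q$-modules form a basis of $\ZZ^{Q_0}$. So there are integers $k_y$ with $\sum_yk_y\rk(e_xBe_y)=r_x$ for all $x$. The character $\vartheta=\prod_y\det(Pe_y)^{k_y}$ of $H$ then has differential $\theta$ on $\mathfrak g$. Thus $\xi$ is a vector of $W'=W^*\otimes\vartheta$ which is killed by $\mathfrak g/\pi\mathfrak g$. It is therefore fixed by the connected group $\GL_N(B/\pi B)$, which is the stabilizer of $\ov P$. So $\xi$ defines an $H$-equivariant morphism $H\cdot\ov P\to W'$.

\textit{Step 2. The orbit is large.}
At a point of $S^\circ$, the two-periodic complex $(F,G)$ is exact. The representations $\operatorname{im}F$ and $\operatorname{im}G$ have the same dimension vector as $A$. If both are isomorphic to $A$, they are projective, so the complex splits and the point lies in $H\cdot\ov P$.

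The dimension of $A$ is $N$ at a source and $N(1+\deg j)$ at a sink $j$. A representation with these dimensions is isomorphic to $A$ exactly when, at every sink, the sum of the incoming maps is injective. This fails in codimension $N+1$. In the chart \eqref{eq:chart}, our two representations are given by the free coordinates $\phi_{11}$ and $\phi_{22}$. So the complement of $H\cdot\ov P$ in the smooth variety $S^\circ$ has codimension at least two. Hence the morphism of Step 1 extends to $S^\circ$.

\textit{Step 3. Lifting.}
Apply Proposition \ref{prop:extend} to $Q^{\mathrm{op}}$. Since $H$ is linearly reductive, the map
\[(\cO(Y^\circ)\otimes W')^H\longrightarrow(\cO(S^\circ)\otimes W')^H\]
is surjective. So our morphism extends to an equivariant morphism $Y^\circ\to W'$. Its value at the $R$-point $P$ is a vector of $W'\otimes R$ which is fixed by $\GL_N(B)$ and reduces to $\xi$. This is the required lift.
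\end{proof}

\end{document}
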